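\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\overline{\mathcal{S}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\res}{\mathrm{res}}

\begin{document}
\title[Derived equivalence classes of blocks in $\cO$]{The classification of blocks in BGG category $\cO$ up to derived equivalence}
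\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two blocks in BGG category $\cO$, for arbitrary complex reductive Lie algebras, are derived equivalent. This happens precisely when their centres are isomorphic, and precisely when their Bruhat orders become isomorphic after conjugating a stabiliser. The same classification holds for principal blocks in parabolic category $\cO$. Along the way, we classify the complex cohomology rings of partial flag varieties as abstract rings.
\end{abstract}

\maketitle

\section*{Introduction}

By work of Soergel \cite{So}, every block in the category $\cO$ of \cite{BGG} is equivalent to a category $\cO(W,W')$ which depends only on a finite Weyl group $W$, viewed as a Coxeter system, and a standard parabolic subgroup $W'$. Coulembier \cite{Co} proved that $\cO(W,W')\simeq\cO(U,U')$ if and only if the Bruhat orders on $W/W'$ and $U/U'$ are isomorphic, and listed the cases in which this occurs. Newton \cite{Ne} extended that list to all Coxeter groups, with applications to Kac--Moody algebras.

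Less is known about derived categories. Coulembier and Mazorchuk \cite[Theorem~B]{CM} classified the blocks in type $A$ up to \emph{gradable} derived equivalence, meaning equivalence compatible with the Koszul gradings. Our main result covers all types. It also puts no condition on the equivalence, not even $\mC$-linearity. We write $\mathcal{P}(W,W')$ for the principal block of the parabolic category $\cO$ attached to $W'<W$.

\begin{thm}\label{T1}
For finite Weyl groups $W,U$ and standard parabolic subgroups $W'<W$ and $U'<U$, the following conditions are equivalent.
\begin{enumerate}
\item $D^b(\cO(W,W'))$ and $D^b(\cO(U,U'))$ are equivalent as triangulated categories.
\item $\cO(W,W')$ and $\cO(U,U')$ are gradable derived equivalent.
\item The centres of $\cO(W,W')$ and $\cO(U,U')$ are isomorphic as rings.
\item $D^b(\mathcal{P}(W,W'))$ and $D^b(\mathcal{P}(U,U'))$ are equivalent as triangulated categories.
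\item For some standard parabolic subgroup $U''<U$ conjugate to $U'$, the Bruhat orders $(W/W',\le_B)$ and $(U/U'',\le_B)$ are isomorphic.
\end{enumerate}
\end{thm}

We call $(W,W')$ and $(U,U')$ \textbf{associate} if some isomorphism of Coxeter systems $W\to U$ sends $W'$ to a conjugate of $U'$. The \textbf{proper factors} of $(W,W')$ are the pairs $(W_i,W_i\cap W')$, for the irreducible factors $W_i$ of $W$ not contained in $W'$.

\begin{thm}\label{T2}
The conditions in Theorem~\ref{T1} hold if and only if there is a bijection between the proper factors of $(W,W')$ and those of $(U,U')$ such that corresponding factors are associate or appear in the same line below:
\begin{enumerate}
\item $(A_{2n-1},A_{2n-2})$ and $(B_n,B_{n-1})$, for some $n\ge2$, where $B_1=A_1$;
\item $(A_5,A_4)$, $(B_3,B_2)$ and $(G_2,A_1)$;
\item $(B_n,A_{n-1})$ and $(D_{n+1},A_n)$, for some $n\ge3$.
\end{enumerate}
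\end{thm}

These are the exceptional cases of \cite[Theorem~2]{Co}. Up to conjugation, the conclusion of that theorem thus follows already from an isomorphism of centres. For instance, the $256$ inequivalent blocks $\cO(E_8,W')$ form exactly $41$ derived equivalence classes.

The required equivalences come from the following result. For sets $I,J$ of simple reflections, $\cO^I_J$ denotes the intersection of $\cO(W,W_J)$ with the parabolic category for $I$.

\begin{thm}\label{T3}
If $W_I$ is conjugate to $W_{I'}$ and $W_J$ is conjugate to $W_{J'}$, then $\cO^I_J$ and $\cO^{I'}_{J'}$ are gradable derived equivalent.
\end{thm}

In type $A$ this is \cite[Theorem~C]{CM}, which extends results of Chuang--Rouquier and of Khovanov. In other types, \cite[Theorem~D]{CM} treats conjugation by longest elements of type $A$ subgroups. That does not relate, for example, the two standard subgroups $D_5<E_7$. As in \cite{CM}, our proof rests on the braid group action on the regular block. A geometric counterpart of the case $J=\emptyset$ is provided by the Radon transforms in \cite{Ya}.

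The centre of $\cO(W,W')$ is the cohomology ring $H^\bullet(G/P,\mC)$ of a partial flag variety, so Theorem~\ref{T2} also classifies these rings. For graded rational cohomology rings in type $A$, such a rigidity result is in \cite{Ma}. The classification in \cite{CM} is likewise based on the centre. Outside type $A$, Betti numbers do not suffice: they agree for $(B_5,A_2\times B_2)$ and $(B_5,A_3\times B_1)$, and for $(B_7,A_5\times B_1)$ and $(D_8,A_2\times D_5)$. We show that the ring remembers the values which its linear elements take on the orbit of an eigenvector of a Coxeter element. The fourth moments of these values settle types $B$ and $D$.

Section~\ref{SecPrel} collects the results we quote. Theorem~\ref{T3} is proved in Section~\ref{SecEq}, and the cohomology rings are classified in Section~\ref{SecRec}. In Section~\ref{SecO} we recover $H^\bullet(G/P,\mC)$ from the derived category of the parabolic block and deduce Theorems~\ref{T1} and~\ref{T2}.

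\section{Preliminaries}\label{SecPrel}

Let $(W,S)$ be the Weyl group of a complex semisimple group $G$, with Lie algebra $\fg$ and positive roots $\Phi^+$. For $J\subset S$ we have the subgroup $W_J$, its positive roots $\Phi_J^+$, and the variety $X_J=G/P_J$ of dimension $N=|\Phi^+\setminus\Phi^+_J|$.

\subsection{Coinvariants}

\subsubsection{}\label{coinv}
We identify the complexified reflection representation $V$ of $W$ with its dual through an invariant bilinear form $(\cdot,\cdot)$. Put $R=\mC[V]$, with $V$ in degree $1$, put $R^J=R^{W_J}$, and set
$$Z=Z(W,W_J)=R^J/R^W_+R^J.$$
This graded algebra is defined over $\mQ$, has dimension $[W:W_J]$, and satisfies $Z_1=V^{W_J}$. It is the centre of $\cO(W,W_J)$, see \cite{So} and \cite[\S2.5]{CM}.

By Borel's theorem, $Z\simeq H^{2\bullet}(X_J,\mC)$. Hence the top degree part $Z_N$ is a line, and there is a \textbf{Lefschetz element}, that is, some $y\in Z_1$ for which $y^{N-2i}:Z_i\to Z_{N-i}$ is bijective for all $i\le N/2$. By the degree formula of \cite[\S24]{BH}, for a suitable identification $Z_N=\mC$ we have
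\begin{equation}\label{vol}
y^N=\prod_{\alpha\in\Phi^+\setminus\Phi_J^+}(y,\alpha),\qquad y\in Z_1.
\end{equation}

\subsubsection{}\label{delta}
The degrees of $W_J$ are the degrees of free homogeneous generators of $R^J$. Let $\delta(d)$ be the multiplicity of $d$ as a degree of $W$ minus its multiplicity as a degree of $W_J$. The Hilbert series of $Z$ is $\prod_d(1-q^d)^{\delta(d)}$, so the graded algebra $Z$ determines $\delta$.

Let $W$ be irreducible and $J\neq S$. The largest degree of $W$ is the Coxeter number $h$. It occurs once and exceeds all degrees of $W_J$, see Appendix~\ref{App}. Thus $\delta$ determines $h$.

\subsection{Derived equivalences}

\subsubsection{}\label{Rickard}
If two rings have equivalent triangulated categories of perfect complexes, their centres are isomorphic \cite[Proposition~9.2]{Ri}. Blocks in $\cO$ have finite global dimension, so this applies to their bounded derived categories.

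\subsubsection{}\label{gradable}
Two finite dimensional graded algebras are \textbf{gradable derived equivalent} if their bounded derived categories of graded modules admit a $\mC$-linear triangle equivalence commuting with the grading shift $\langle1\rangle$. This implies ordinary derived equivalence, see \cite[\S3.2]{CM}.

We write $\Hom^\bullet$ for the sum of the morphism spaces over all grading shifts. Let $Y$ be a perfect complex of graded $\Lambda$-modules with $\Hom^\bullet(Y,Y[i])=0$ for $i\ne0$, whose grading shifts generate all perfect complexes as a thick subcategory. By the graded form of Rickard's theorem \cite{Ri,Ke}, the algebras $\Lambda$ and $\End^\bullet(Y)^{\mathrm{op}}$ are gradable derived equivalent.

\subsection{Category $\cO$}

\subsubsection{}\label{Koszul}
Realise $\cO_J=\cO(W,W_J)$ as an integral block for $\fg$. Then $\cO^I_J$ is the Serre subcategory of locally $\mathrm{Lie}(P_I)$-finite modules, and $\mathcal{P}(W,W_I)=\cO^I_\emptyset$. By \cite{BGS,Ba}, the basic algebra $\Lambda^I_J$ of $\cO^I_J$ is Koszul, with Koszul dual $\Lambda^J_{w_0Iw_0}$. Koszul gradings are unique up to isomorphism \cite[\S2.5]{BGS}.

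The Koszul duality functor \cite[Theorem~2.12.6]{BGS} is an equivalence of graded derived categories which turns $\langle1\rangle$ into $[-1]\langle-1\rangle$. Consequently, if two of these algebras are gradable derived equivalent, then so are their Koszul duals.

\subsubsection{}\label{bimod}
In \ref{bimod}, \ref{modules} and Section~\ref{SecEq} only, we double the grading on $R$ and write $\otimes_R$ as juxtaposition. Set $\sB_J=R\otimes_{R^J}R$ and $\sB_s=\sB_{\{s\}}$. The category $\cB$ of graded Soergel bimodules is generated by $R$ and the $\sB_s$ under tensor products, grading shifts, sums and summands. The bimodule $\sB_J$ is a summand of a product of bimodules $\sB_s$ with $s\in J$, see \cite{Wi}.

Let $\sF_s$ be the complex $\sB_s\to R$ given by multiplication, in cohomological degrees $0$ and $1$. By \cite{Ro}, the $\sF_s$ are invertible in the homotopy category $K^b(\cB)$ and satisfy the braid relations. Multiplying them along a reduced expression defines $\sF_w$ for $w\in W$.

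\subsubsection{}\label{modules}
Let $\cS$ be the category of summands of the graded $R$-modules $B\otimes_R\mC$ with $B\in\cB$. Let $\cS_J$ be the category of summands of their restrictions to $R^J$. By \cite{So,BGS}, Soergel's functor identifies $\cS_J$ with the category of graded projective objects for $\cO_J$. Translation onto and out of the wall correspond to the restriction $\res_J:\cS\to\cS_J$ and its left adjoint $R\otimes_{R^J}-$, see \cite[Theorem~10]{So} and \cite[\S2.5]{CM}.

\section{Conjugate parabolic subgroups}\label{SecEq}

Fix $I,J,K\subset S$ with $W_J$ conjugate to $W_K$. As $W_K$ acts transitively on the bases of its root system, some $w\in W$ maps the simple roots for $J$ onto those for $K$. We set $\sF=\sF_w$.

\subsection{Rouquier complexes}
Conjugation formulas such as the one in the next proof are well known, see for instance \cite{EH}.

\begin{lemma}\label{conj}
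In $K^b(\cB)$, the complex $\sF^{-1}\sB_K\sF$ is isomorphic to an object of $\cB$.
\end{lemma}
\begin{proof}
Take $t\in K$ and $s=w^{-1}tw\in J$. The element $ws=tw$ has length $\ell(w)+1$, so $\sF^{-1}\sF_t\sF\simeq\sF_s$.

There is no non-zero bimodule map $R\to\sB_s$ of degree zero, since $1\otimes1$ is not central. Hence $\Hom(R[-1],\sF_s)$ is one-dimensional, and the cone of any non-zero element is $\sB_s$. The same holds for $t$. Conjugation by $\sF$ is a triangle auto-equivalence fixing $R$, and therefore $\sF^{-1}\sB_t\sF\simeq\sB_s$.

By \ref{bimod}, $\sF^{-1}\sB_K\sF$ is now a summand of an object of $\cB$. The claim follows, as $\cB$ is idempotent complete and full in $K^b(\cB)$.
\end{proof}

\subsubsection{}
For an $R$-module $M$, let ${}^wM$ be $M$ with $f\in R$ acting as $w^{-1}(f)$, and with all degrees raised by $2\ell(w)$. Since $w^{-1}(R^K)=R^J$, we have $\End^\bullet_{R^K}({}^wM)=\End^\bullet_{R^J}(M)$.

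\begin{lemma}\label{H0}
We have $H^0(\sF M)\simeq{}^wM$, naturally in $M\in\cS$. The functor $H^0$ to graded $R$-modules is fully faithful on the objects of $K^b(\cS)$ isomorphic to some $\sF M$ with $M\in\cS$.
\end{lemma}
\begin{proof}
The surjection $\sB_s\to R$ splits as a map of right modules. Its kernel is generated by $\alpha_s\otimes1-1\otimes\alpha_s$ and is isomorphic to ${}^sR$. For every complex $C$ we thus get a natural quasi-isomorphism ${}^sC\to\sF_sC$, and the first claim follows by iteration. The second follows from the first, because $M\mapsto\sF M$ and $M\mapsto{}^wM$ are both fully faithful.
\end{proof}

\subsection{A tilting complex}

\subsubsection{}
Let $\cN_J\subset\cS_J$ correspond to the projective modules with no non-zero quotient in $\cO^I_J$. Let $\bS_J$ be the quotient of $\cS_J$ by the morphisms factoring through $\cN_J$. Then $\bS_J$ is the category of graded projective $\Lambda^I_J$-modules. We omit the subscript when $J=\emptyset$.

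The translation functors onto and out of a wall are biadjoint and preserve the parabolic category. Restriction and induction therefore preserve the subcategories $\cN_\bullet$ and descend to adjoint functors between the quotients. In particular $\cB$ acts on $\bS$. For $C,C'\in K^b(\cS)$, the adjunction
\begin{equation}\label{adj}
\Hom^\bullet(\res_KC,\res_KC')\simeq\Hom^\bullet(\sB_KC,C')
\end{equation}
holds, compatibly, before and after passing to the quotients. Before passing to the quotients it is also compatible with $H^0$, since $R$ is free over $R^K$.

\begin{prop}\label{tilt}
The algebras $\Lambda^I_J$ and $\Lambda^I_K$ are gradable derived equivalent.
\end{prop}
\begin{proof}
Choose $M\in\cS$ containing every indecomposable object, up to shift, as a summand. Set $Y=\res_K(\sF M)$ and let $\overline Y$ be its image in $K^b(\bS_K)$. By Lemma~\ref{conj}, we have $\sB_K\sF M\simeq\sF M'$ for some $M'\in\cS$. As $\sF$ is invertible, \eqref{adj} yields
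\begin{equation}\label{homs}
\Hom^\bullet(Y,Y[i])\simeq\Hom^\bullet_{K^b(\cS)}(M',M[i]),\qquad
\Hom^\bullet(\overline Y,\overline Y[i])\simeq\Hom^\bullet_{K^b(\bS)}(M',M[i]).
\end{equation}
Both vanish for $i\ne0$. The shifts of $\sF M$ generate $K^b(\bS)$. Hence the thick subcategory generated by the shifts of $\overline Y$ contains the shifts of $\res_KM$, and equals $K^b(\bS_K)$. By \ref{gradable}, it remains to prove that
\begin{equation}\label{goal}
\End^\bullet(\overline Y)\simeq\End^\bullet_{\bS_J}(\res_JM)
\end{equation}
as graded algebras.

Taking $H^0$ defines a homomorphism of graded algebras
$$\rho:\End^\bullet(Y)\to\End^\bullet_{R^K}({}^wM)=\End^\bullet_{R^J}(M).$$
Under \eqref{adj}, this is the map induced by $H^0$ on $\Hom^\bullet(\sB_K\sF M,\sF M)$. It is bijective by Lemma~\ref{H0}.

By \eqref{homs}, the homomorphism $\End^\bullet(Y)\to\End^\bullet(\overline Y)$ is surjective. Moreover, $f$ lies in its kernel if and only if the adjoint $\sB_K\sF M\to\sF M$ of $f$ factors through $\sF Q$ for some $Q\in\cN$. By Lemma~\ref{H0}, this is equivalent to the adjoint $R\otimes_{R^K}{}^wM\to{}^wM$ of $\rho(f)$ factoring through some ${}^wQ$. Twisting by $w^{-1}$, it is equivalent to the adjoint $R\otimes_{R^J}M\to M$ of $\rho(f)$ factoring through $\cN$. By \eqref{adj} for $J$, that means that $\rho(f)$ vanishes in $\bS_J$. So $\rho$ induces \eqref{goal}.
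\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Proposition~\ref{tilt} allows us to change the lower index. Applying it to the Koszul duals, as in \ref{Koszul}, allows us to change the upper index.
\end{proof}

\section{Recovering Coxeter pairs from coinvariants}\label{SecRec}

In this section we compare $Z=Z(W,W')$ with $Z'=Z(U,U')$.

\subsection{The grading}
For algebras generated in degree one, a statement of the following kind is proved in \cite{BZ}. Our algebras are usually not so generated, and we use the Lefschetz property instead.

\begin{lemma}\label{graded}
If $Z$ and $Z'$ are isomorphic as rings, they are isomorphic as graded $\mC$-algebras.
\end{lemma}
\begin{proof}
A ring isomorphism $\phi$ maps the radical $\fm=Z_{>0}$ to $\fm'=Z'_{>0}$. The top degree $N$ is the largest integer with $\fm^N\neq0$, so it is the same for both rings. Furthermore, $\phi$ induces an automorphism $\sigma$ of the residue field $\mC$ and a $\sigma$-semilinear bijection $\fm/\fm^2\to\fm'/\fm'^2$. The latter is a homeomorphism for the Zariski topologies. Having a Lefschetz element as degree one component is a non-empty open condition on $\fm/\fm^2$. We can thus choose $x\in\fm$ such that both $x$ and $\phi(x)$ have this property.

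By \cite[1.6.1]{De}, a nilpotent endomorphism $x$ of an abelian group admits a unique finite increasing filtration $M_\bullet$ such that $xM_k\subset M_{k-2}$ and such that $x^k:\mathrm{gr}_k\to\mathrm{gr}_{-k}$ is bijective for $k\ge0$. For multiplication by our $x$, the filtration $M_k=\bigoplus_{N-2i\le k}Z_i$ has these properties, and likewise for $\phi(x)$. Hence $\phi(Z_{\ge i})=Z'_{\ge i}$ for all $i$.

The associated graded map is a $\sigma$-semilinear isomorphism of graded rings $Z\to Z'$. It becomes linear after composition with the automorphism $\sigma^{-1}\otimes\mathrm{id}$ of $Z=\mC\otimes_\mQ Z_\mQ$.
\end{proof}

\subsection{Irreducible factors}
A graded isomorphism preserves the polynomial \eqref{vol} up to a scalar. It thus preserves its linear factors and their multiplicities. In type $A$, the resulting hyperplane arrangement was exploited in \cite{HH,Ma}.

\begin{lemma}\label{factors}
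If $Z\simeq Z'$ as graded algebras, there is a bijection between the proper factors of $(W,W')$ and those of $(U,U')$ under which the corresponding graded algebras are isomorphic.
\end{lemma}
\begin{proof}
Call a direct sum decomposition of $Z_1^\ast$ admissible if each linear factor of \eqref{vol} lies in one of the summands. Write $W'=W_J$. The simple roots outside $J$ restrict to a basis of $Z_1^\ast$, so every summand of an admissible decomposition is spanned by part of this basis. The highest root of a proper factor involves all basis vectors belonging to that factor. Consequently, if $Z=\bigotimes_iZ^{(i)}$ is the decomposition given by the proper factors, then $\bigoplus_i(Z^{(i)}_1)^\ast$ is the unique finest admissible decomposition.

The graded algebra $Z$ therefore determines the subspaces $E_i=\bigoplus_{j\ne i}Z^{(j)}_1$. The last non-zero power of $E_i$ is the top degree part of $\bigotimes_{j\neq i}Z^{(j)}$. The quotient of $Z$ by the annihilator of that line is $Z^{(i)}$.
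\end{proof}

\subsection{Types $B$ and $D$}

\subsubsection{}\label{BD}
Let $W$ be $B_n$ or $D_{n+1}$ with $n\ge3$, so that $h=2n$. Denote its rank by $e\in\{n,n+1\}$ and let it act on $V=\mC^e$ by signed permutations. Up to association, a proper parabolic subgroup is $W'=S_\lambda\times B_m$, respectively $W'=S_\lambda\times D_m$ with $m\ne1$. Here $\lambda=(\lambda_1,\dots,\lambda_r)$ is a partition of $e-m>0$ and $S_\lambda$ is the Young subgroup. The space $Z_1$ has dimension $r$. It consists of the vectors which take a constant value $t_j$ on the $j$th block of $\lambda$, for each $j$, and vanish on the last $m$ coordinates.

With $\zeta=\exp(\pi\sqrt{-1}/n)$, put $v=(\zeta,\zeta^2,\dots,\zeta^n)$ in type $B$ and $v=(\zeta,\zeta^2,\dots,\zeta^n,0)$ in type $D$. This is an eigenvector of a Coxeter element, as studied in \cite{Sp}, and its stabiliser in $W$ is trivial. As basic invariants $f_1,\dots,f_e$, with $\deg f_e=h$, we take the elementary symmetric functions of degrees $1,\dots,n$ in the squared coordinates, and in type $D$ also the product of the coordinates. Then $f_i(v)=0$ for $i<e$ and $f_e(v)\ne0$. For $y\in Z_1$ we define the moments
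$$\mu_k(y)=\frac1{|W|}\sum_{w\in W}|(y,wv)|^k.$$

The proof of the next lemma deforms the relation of highest degree. A related deformation, to quantum cohomology, is used in \cite{Li} to study endomorphisms of the cohomology of Grassmannians.

\begin{lemma}\label{moments}
Let $(W,W')$ and $(U,U')$ be as in \ref{BD}, for the same $n$. If $Z\simeq Z'$ as graded algebras, then some linear isomorphism $Z_1\to Z'_1$ preserves all $\mu_k$.
\end{lemma}
\begin{proof}
The algebra $\widehat Z=R^{W'}/(f_1,\dots,f_{e-1})$ has generators and relations in degrees below $h$, and $\widehat Z\to Z$ is bijective in those degrees. The same holds for $Z'$. Hence a graded isomorphism $\phi:Z\to Z'$ and its inverse lift uniquely, to mutually inverse graded homomorphisms between $\widehat Z$ and $\widehat Z'$.

The kernel of $\widehat Z_h\to Z_h$ is the line spanned by $f=f_e$. So $\widehat\phi(f)=cf'$ with $c\ne0$, where $f'$ is the top invariant of $U$. Multiplying $\phi$ by $t^i$ in each degree $i$ multiplies $c$ by $t^h$, so we may assume that $f(v)=cf'(v')$. Now $\widehat\phi$ induces an isomorphism
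$$\widehat Z/(f-f(v))\;\simeq\;\widehat Z'/(f'-f'(v')).$$
The $\mC$-points of these algebras are the $W'$-orbits in $Wv$ and the $U'$-orbits in $Uv'$. We obtain a bijection between the two sets of orbits, under which $y\in Z_1$ and $\phi(y)$ take the same values. All $W'$-orbits in $Wv$ have equal size, so $\mu_k(y)$ is the average of $|y|^k$ over the set of orbits. The same holds for $U$, and the lemma follows.
\end{proof}

\subsubsection{}
We will see that $\mu_2$ is a positive definite Hermitian form on $Z_1$. It induces such a form on the space of symmetric tensors in $Z_1\otimes Z_1$. A Hermitian form on that space is determined by its values on the tensors $y\otimes y$. So there is a unique self-adjoint operator $\Theta$ on it with
$$\mu_4(y)=\langle\Theta(y\otimes y),y\otimes y\rangle.$$
By Lemma~\ref{moments}, isomorphic graded algebras lead to operators $\Theta$ with the same characteristic polynomial.

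\begin{lemma}\label{theta}
Set $\beta=e/(n(e-1))$ and $g=2n-e-2$. In a suitable orthonormal basis,
$$\Theta=\beta\bigl(2(n-1)\,\mathrm{id}-\Gamma\oplus0\bigr),\qquad\Gamma=\mathbf{1}+g\,\mathrm{diag}(\lambda_1^{-1},\dots,\lambda_r^{-1}),$$
where $\mathbf 1$ is the $r\times r$ matrix with all entries $1$ and the zero block has size $\binom r2$.
\end{lemma}
\begin{proof}
Averaging over $Wv$ is the same as averaging over the vectors $(\epsilon_iv_{\pi(i)})_i$, for all signs $\epsilon_i$ and all $\pi\in S_e$. In type $D$ this uses that $v$ has a zero coordinate. We find $\mu_2(y)=\frac ne\sum_i|y_i|^2$.

With $a_i=y_iv_{\pi(i)}$, the average of $|\sum_i\epsilon_ia_i|^4$ over the signs is
$$\sum_i|a_i|^4+2\sum_{i\ne j}|a_i|^2|a_j|^2+\sum_{i\ne j}a_i^2\bar a_j^2.$$
For $i\neq j$, the averages over $\pi$ of $|v_{\pi(i)}|^4$, of $|v_{\pi(i)}v_{\pi(j)}|^2$ and of $v_{\pi(i)}^2\bar v_{\pi(j)}^2$ are respectively
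$$\frac ne,\qquad\frac{n(n-1)}{e(e-1)},\qquad-\frac{n}{e(e-1)},$$
where the last uses $\sum_iv_i^2=0$. This gives
$$\mu_4(y)=\frac n{e(e-1)}\Bigl(2(n-1)\bigl(\textstyle\sum_i|y_i|^2\bigr)^2-\bigl|\sum_iy_i^2\bigr|^2-g\sum_i|y_i|^4\Bigr).$$
The coordinates $u_j=t_j\sqrt{n\lambda_j/e}$ on $Z_1$ are orthonormal for $\mu_2$, and
$$\mu_4(y)=\beta\Bigl(2(n-1)\bigl(\textstyle\sum_j|u_j|^2\bigr)^2-\bigl|\sum_ju_j^2\bigr|^2-g\sum_j\lambda_j^{-1}|u_j|^4\Bigr).$$
Finally, $y\otimes y$ has orthonormal coordinates $u_j^2$ and $\sqrt2\,u_iu_j$ for $i<j$.
\end{proof}

\begin{prop}\label{PropBD}
Let $(W,W')$ and $(U,U')$ be as in \ref{BD}, for the same $n$, with $Z\simeq Z'$ as graded algebras. Then the pairs are associate, or they are $(B_n,A_{n-1})$ and $(D_{n+1},A_n)$.
\end{prop}
\begin{proof}
The number $r=\dim Z_1$ is the same for both pairs. We have $(\beta,g)=(1/(n-1),\,n-2)$ in type $B$, and $(\beta,g)=((n+1)/n^2,\,n-3)$ in type $D$.

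Assume first that $W=U$ and $g>0$. The spectrum of $\Theta$ determines the characteristic polynomial of $\Gamma$. This equals $p-p'$ for $p(x)=\prod_j(x-g/\lambda_j)$. The map $p\mapsto p-p'$ is injective on polynomials, so we recover $\lambda$, and then $m$. If $W=U$ and $g=0$, then $W=D_4$. Up to association, its proper parabolic subgroups are $1$, $A_1$, $A_1^2$, $A_2$, $A_1^3$ and $A_3$, and these are distinguished by $\dim Z$.

Now let $W=B_n$ and $U=D_{n+1}$. The matrix $\Gamma$ is positive semidefinite. For $r\ge2$, the largest eigenvalue of $\Theta$ is therefore $2(n-1)\beta$. This equals $2$ for $W$ and $2-2/n^2$ for $U$. Hence $r=1$, say $W'=S_k\times B_{n-k}$ and $U'=S_l\times D_m$ with $l+m=n+1$. Equality of the two scalars $\Theta$ reads
\begin{equation}\label{kl}
\frac{n^2(n-2)}k=2n-3+\frac{(n^2-1)(n-3)}l.
\end{equation}
The degrees of $D_{n+1}$ are those of $B_n$ together with $n+1$. By \ref{delta}, $n+1$ is thus a degree of $U'$. If $n=3$, this forces $U'=A_3$, while \eqref{kl} gives $k=3$. If $m=0$, then $U'=A_n$ and \eqref{kl} gives $k=n$. Both are cases allowed in the statement.

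It remains to exclude $n\ge4$ and $m\ge2$. As $l,m<n+1$, the degree $n+1$ of $U'$ must be even and at most $2m-2$. So $n\ge5$ and $l\le(n-1)/2$. We rewrite \eqref{kl} as
$$k-l=\frac{l\,\bigl(n^2+n-3-(2n-3)l\bigr)}{(n^2-1)(n-3)+(2n-3)l}.$$
The numerator is positive, since $(2n-3)l<n^2$. It is at most $l(n^2-n)\le n(n-1)^2/2$, which for $n\ge5$ is at most $(n^2-1)(n-3)$. Hence $0<k-l<1$, a contradiction.
\end{proof}

\subsection{Exceptional types}

\begin{prop}\label{PropE}
Let $W$ be of type $E$, $F$ or $G$, with proper parabolic subgroups $W'$ and $U'$. If $Z(W,W')\simeq Z(W,U')$ as graded algebras, then the two pairs are associate.
\end{prop}
\begin{proof}
By \ref{delta}, the groups $W'$ and $U'$ have the same degrees, hence the same order. This settles $G_2$. It also settles $F_4$, where the seven association classes $1$, $A_1$, $A_1^2$, $A_2$, $B_2$, $A_1\times A_2$, $B_3$ have distinct orders.

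A simply laced Weyl group of rank at most $7$ is determined by its degrees. Indeed, its largest degree is the Coxeter number of a component. This determines that component, up to the alternatives $A_5$ or $D_4$, $A_7$ or $D_5$, and $E_6$ or $D_7$. By the bound on the rank, the first alternative occurs precisely when $5$, $7$ or $9$ respectively is a degree. One then removes the component and repeats.

In type $E$, the groups $W'$ and $U'$ thus have the same Coxeter type. By \cite[Appendix~A]{GP} they are conjugate, unless $W=E_7$ and the type is $A_1^3$, $A_1\times A_3$ or $A_5$. Each of those types consists of two conjugacy classes, which we separate by the multiplicities of the linear factors in \eqref{vol}.

The kernel of a linear factor is a hyperplane in $V^{W'}$. Its pointwise stabiliser $W''$ is conjugate to a standard parabolic subgroup, of rank one more than $W'$. The multiplicity of the factor is the number of reflections in $W''\setminus W'$. The inclusion $W'<W''$ is conjugate to an inclusion of standard subgroups. So the multiplicities which occur are the numbers
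$$|\Phi^+_{K\cup\{s\}}|-|\Phi^+_K|,\qquad\text{for $W_K$ conjugate to $W'$ and $s\in S\setminus K$}.$$
By \cite[Theorem~2.3.3]{GP}, the relevant subsets $K$ are connected by the moves which conjugate $K$ by the longest element of some $W_{K\cup\{s\}}$.

Label the graph $E_7$ as the path $1,3,4,5,6,7$, with $2$ attached to $4$. In each row below, the second column is closed under the moves, so it lists a complete class.
\begin{center}
\begin{tabular}{c|c|c|c|c}
type & first class & all multiplicities & another $K$, and $s$ & multiplicity\\\hline
$A_1^3$ & $\{2,5,7\}$ & $1,4$ & $\{1,5,7\}$, $3$ & $2$\\
$A_1\times A_3$ & $\{2,5,6,7\},\{2,4,5,7\}$ & $1,6,8$ & $\{1,3,4,6\}$, $7$ & $2$\\
$A_5$ & $\{2,4,5,6,7\}$ & $1,15$ & $\{1,3,4,5,6\}$, $7$ & $6$
\end{tabular}
\end{center}
In each case the second class has a multiplicity which the first lacks.
\end{proof}

\subsection{All finite Weyl groups}

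\begin{theorem}\label{ThmZ}
Let $W,U$ be irreducible, with $W'\ne W$ and $U'\ne U$. If $Z\simeq Z'$ as graded algebras, then $(W,W')$ and $(U,U')$ are associate or appear in the same line of Theorem~\ref{T2}.
\end{theorem}
\begin{proof}
Both pairs have the same $\delta$ and $h$. By Appendix~\ref{App} we have $\dim Z\ge h$, with equality precisely for $(A_{h-1},A_{h-2})$, $(B_{h/2},B_{h/2-1})$ and $(G_2,A_1)$. This accounts for lines (1) and (2). From now on we assume $\dim Z>h$.

Suppose that $W=A_{h-1}$, with $W'$ conjugate to $S_\lambda$ for a partition $\lambda$ of $h$. Then $\lambda_1\le h-2$, and
$$\delta(d)=1-|\{j\mid\lambda_j\ge d\}|,\qquad1\le d\le h.$$
In particular $\delta(h-1)=1$. As $h-1$ is a degree only in type $A$, we get $U=A_{h-1}$. The pairs are associate, since $\delta$ determines $\lambda$. We can thus assume that neither group is of type $A$.

Suppose that $W$ is $B_n$ or $D_{n+1}$ and that $U$ is exceptional. If $U=G_2$, then $U'=1$, so $\dim Z_1=2$ and $\dim Z=12$. However, for $B_3$ and $D_4$, the condition $\dim Z_1=2$ implies $\dim Z\ge24$. For the other $U$ we have $n\ge6$, and $h-2$ is a degree of $W$ but not of $U$. It must then be a degree of $W'$, which forces $W'=B_{n-1}$ or $W'=D_n$ respectively. So $\dim Z\le h+2$, which is less than the index of any proper parabolic subgroup of $U$. Hence this case does not occur.

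The only distinct exceptional groups with equal Coxeter number are $E_6$ and $F_4$. We have $\delta(9)=1$ for the former and $\delta(9)=0$ for the latter. For $W=U=B_2$, the number $\dim Z$ determines the association class. All remaining cases are covered by Propositions~\ref{PropBD} and~\ref{PropE}.
\end{proof}

\section{Category $\cO$}\label{SecO}

\subsection{Principal parabolic blocks}

\subsubsection{}\label{geom}
By \cite[\S3.3--3.5]{BGS}, the block $\mathcal P(W,W_J)$ is equivalent to the category of Schubert constructible perverse sheaves on $X=X_J$. Its bounded derived category $\mathcal D$ is the Schubert constructible derived category. The simple objects are the intersection complexes $\mathrm{IC}_x$ of the Schubert varieties, for $x$ a shortest coset representative. The one with full support is $L=\mC_X[N]$.

By \cite[Theorem~3.4.1]{BGS}, hypercohomology is faithful on extensions between simple objects. Hence $\Ext^i(\mathrm{IC}_x,\mathrm{IC}_y)=0$ for $i>\ell(x)+\ell(y)$. The global dimension is thus finite, and simple objects other than $L$ have projective dimension at most $2N-1$.

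Consequently $\mathcal D$ has a Serre functor $\mS$, the left derived Nakayama functor. For indecomposable $E$, the object $\mS E[-1]$ is the first term of the Auslander--Reiten triangle ending in $E$, see \cite[\S I.4]{Ha}. Its isomorphism class therefore depends only on the triangulated structure, and not on the linear structure.

\begin{prop}\label{const}
Consider the pairs $(E,d)$, where $E\in\mathcal D$ is indecomposable, $\Hom(E,E[i])=0$ for $i<0$, and $\mS E\simeq E[d]$. The largest $d$ which occurs is $2N$, and it occurs exactly for the shifts of $L$. In particular, the triangulated category $\mathcal D$ determines the ring
$$\bigoplus_i\Hom(L,L[i])\simeq H^\bullet(X,\mC)\simeq Z(W,W_J).$$
\end{prop}
\begin{proof}
Since $X$ is smooth and projective, Verdier duality gives $\Hom(L,E)^\ast\simeq\Hom(E,L[2N])$, naturally in $E$. So $\mS L\simeq L[2N]$, and $(L,2N)$ is such a pair.

For $E\in\mathcal D$, let $a(E)$ be the least $i$ for which the perverse cohomology $H^i(E)$ has a composition factor other than $L$, with $a(E)=\infty$ if there is none. The object $\mS E$ is an iterated extension of objects $\mS M[-i]$, with $M$ a composition factor of $H^i(E)$. For $M=L$ these are shifts of $L$. For $M\ne L$ their cohomology lies in degrees at least $i-2N+1$, by \ref{geom}. It follows that
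$$a(\mS E)\ge a(E)-2N+1.$$

Now take a pair $(E,d)$ with $d\ge2N$. As $a(E[d])=a(E)-d$, we must have $a(E)=\infty$. Since $\Ext^1(L,L)=H^1(X,\mC)=0$, every $H^i(E)$ is a direct sum of copies of $L$. Let $b\le c$ be the lowest and highest degrees with non-zero cohomology, and choose a non-zero map $H^c(E)\to H^b(E)$. The composite
$$E\to H^c(E)[-c]\to H^b(E)[-c]\to E[b-c]$$
is non-zero on $H^c$. Hence $b=c$. By indecomposability $E$ is a shift of $L$, and so $d=2N$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
Denote the condition on proper factors in Theorem~\ref{T2} by (6).

That (2) implies (1) and that (1) implies (3) was recalled in \ref{gradable} and \ref{Rickard}. By \ref{Koszul}, (2) also implies (4). By Proposition~\ref{const} and \ref{coinv}, (4) implies (3).

Condition (3) says that $Z(W,W')\simeq Z(U,U')$ as rings. It implies (6) by Lemma~\ref{graded}, Lemma~\ref{factors} and Theorem~\ref{ThmZ}.

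Assume (6). By conjugating $U'$ in each factor of $U$ separately, we find a standard parabolic subgroup $U''$ for which corresponding proper factors are isomorphic pairs or appear in the same line of Theorem~\ref{T2}. Pairs in the same line have isomorphic Bruhat orders, by \cite[Theorems~1 and~2]{Co}. The Bruhat order of a pair is the product of those of its proper factors, so (5) follows.

Finally assume (5). By \cite[Theorem~1]{Co}, we have a $\mC$-linear equivalence $\cO(W,W')\simeq\cO(U,U'')$. By uniqueness of Koszul gradings, the two basic algebras are isomorphic as graded algebras. By Theorem~\ref{T3}, the blocks $\cO(U,U'')$ and $\cO(U,U')$ are gradable derived equivalent. This proves (2).
\end{proof}

\subsection{Outlook: singular parabolic blocks}
When $I$ and $J$ are both non-empty, Theorem~\ref{T3} gives only a sufficient condition for derived equivalence of the categories $\cO^I_J$, and we do not classify them. The method of Section~\ref{SecRec} does not carry over directly, since their centres need not satisfy Poincar\'e duality or the Lefschetz property.

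\appendix
\section{Degrees of the finite Weyl groups}\label{App}

The last column gives the smallest index of a proper parabolic subgroup. In types $A_n$, $B_n$ and $G_2$ it is attained only by $A_{n-1}$, $B_{n-1}$ and $A_1$ respectively.

\begin{center}
\begin{tabular}{l|l|c|c}
$W$ & degrees & $h$ & index\\\hline
$A_n$, $n\ge1$ & $2,3,\dots,n+1$ & $n+1$ & $n+1$\\
$B_n$, $n\ge2$ & $2,4,\dots,2n$ & $2n$ & $2n$\\
$D_{n+1}$, $n\ge3$ & $2,4,\dots,2n$ and $n+1$ & $2n$ & $2n+2$\\
$E_6$ & $2,5,6,8,9,12$ & $12$ & $27$\\
$E_7$ & $2,6,8,10,12,14,18$ & $18$ & $56$\\
$E_8$ & $2,8,12,14,18,20,24,30$ & $30$ & $240$\\
$F_4$ & $2,6,8,12$ & $12$ & $24$\\
$G_2$ & $2,6$ & $6$ & $6$
\end{tabular}
\end{center}

\end{document}
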